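\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ord}{\operatorname{ord}}
\newtheorem{Definition}{Definition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Example}{Example}
\newenvironment{Proof}{\par\noindent{\bf Proof.} }{\hfill$\Box$\par\medskip}

\title{Curve cognates of dyadic planar linkages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two planar linkages are cognates if they draw the same curve. The classical way to find cognates is to permute the rotations of the links. For generic linkages, it was known only up to six links that this method misses none. We prove that it misses none for generic linkages built from dyads with simple joints, whatever the number of links. All their cognates are therefore given by finitely many linear systems. We also show that the statement fails if three links may share a joint: an otherwise generic eight-bar linkage has a cognate that comes from no permutation.
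\end{abstract}

\section{Introduction}

A designer who has found a linkage drawing a required curve would like to know all the other linkages of the same type that draw it. These cognates may have better placed pivots or better transmission angles. They also determine how the solutions of a path synthesis problem are grouped, as in the recent solution of Alt's problem \cite{Bry}.

Roberts \cite{Rob} showed that a four-bar coupler curve is drawn by three four-bars, in which the same three link rotations appear in different orders. Dijksman \cite{Dij} listed cognates of six-bar linkages, assuming without proof that all cognates arise by permuting link rotations. Sherman, Hauenstein and Wampler \cite{SHW1} reduced the construction of such cognates to linear algebra for any planar linkage. In \cite{SHW2}, they confirmed Dijksman's assumption for six-bars, using singular foci and numerical polynomial continuation. They also treated an eight-bar and a ten-bar, but there the exclusion of other cognates was beyond computational reach. To our knowledge, the question has remained open for linkages with more than six links.

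Here we answer it for dyadic linkages, that is, linkages assembled by attaching two links at a time. They include the four-bar, the Watt and Stephenson six-bars, twelve of the sixteen eight-bar chains, and chains with any even number of links. For simple joints and generic dimensions, the coupler curve determines the link rotations (Theorems \ref{th:generic} and \ref{th:all}). With triple joints it need not, already for eight links (Theorem \ref{th:counter}). Chains that are not dyadic are not treated.

We work in isotropic coordinates \cite{Wam}. The closure equations are then Laurent polynomials in the rotations, whose behaviour at infinity is governed by Newton polygons, a technique applied to the four-bar in \cite{MSG}. The points at infinity of a configuration curve are the bonds of \cite{HSS}, and they have been studied tropically in \cite{STW}. The difficulty is that many of these points are not at infinity on the coupler curve, so the singular foci do not detect them. We therefore recover the dyads from the automorphisms of the curve and remove them one at a time.

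Section 2 sets up the model. Section 3 describes the points at infinity and the involutions of the configuration curve. Section 4 determines the cognates, and Section 5 summarizes the results.

\section{Model}

\subsection{Representation of linkages}

A \emph{chain} is a graph whose vertices are links and whose edges are revolute joints. Thus every joint is \emph{simple}: it connects exactly two links. This convention is dropped only in Section 4.5.

\begin{Definition}
A chain is \emph{dyadic} if it arises from a single edge by $n\ge0$ steps, each adding a path $i,a,b,j$ with two new links $a,b$ and two distinct old links $i,j$. A \emph{dyad} is a pair of adjacent links of degree two.
\end{Definition}

A dyadic chain has $N=2n+2$ links and $3n+1$ joints. Any of its dyads can be regarded as the one added last. This is clear for $n=1$. For $n\ge2$, all links present before the last step already have degree at least two. So any other dyad is disjoint from the last one and not adjacent to it. We delete it by induction and then put the last one back.

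A point of a link has coordinates $(z,\bar z)\in\C^2$ in the frame of that link. A bar denotes complex conjugation only for real linkages; otherwise barred symbols are independent quantities. A \emph{linkage} is a chain together with the coordinates of each joint in both of its links.

We also allow a set of \emph{marks}: at least three further points, lying on at least two different links. The coordinates of the joints and marks are the \emph{parameters}. The linkage is \emph{generic} if they are algebraically independent over $\Q$. Almost all real linkages are generic.

\begin{Definition}
A marked dyadic linkage is \emph{reduced} if no proper dyadic subchain contains all the marked links.
\end{Definition}

\subsection{Kinematic model}

A position of link $h$ is a triple $(\theta_h,\xi_h,\eta_h)\in\C^*\times\C^2$, where $\theta_h$ is the \emph{rotation}. It places the point $(z,\bar z)$ at
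\[
x=\xi_h+z\theta_h,\qquad y=\eta_h+\bar z\theta_h^{-1}.
\]
A \emph{configuration} is a choice of positions that agree at every joint, taken up to a common motion. If one link is fixed, there are $6n+3$ unknowns and $6n+2$ equations. Hence every component of the configuration space has dimension at least one.

For a generic dyadic linkage the configuration space is an irreducible curve (Theorem \ref{th:structure}). Let $F$ be its function field and $C$ its smooth projective model. Put
\[
V=\langle\theta_h\rangle,\qquad \bar V=\langle\theta_h^{-1}\rangle,\qquad
W=\langle x_M-x_{M'}\rangle,\qquad \bar W=\langle y_M-y_{M'}\rangle ,
\]
where the spans are taken over $\C$, and $M,M'$ run through the marks. Summing along a path in the chain shows that $W\subset V$ and $\bar W\subset\bar V$.

We may multiply all rotations by a common $\varphi\in F^*$, and we call such a choice a \emph{normalization}. This multiplies $V$ by $\varphi$ and $\bar V$ by $\varphi^{-1}$. Products such as $|MM'|^2=(x_M-x_{M'})(y_M-y_{M'})$ do not depend on it.

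\subsection{Equations of a dyad}

Let $(a,b)$ be a dyad of a linkage $L$. It is attached at a point $P$ of link $i$ and a point $Q$ of link $j$, and its middle joint is $J$. Let $L_1$ be the linkage without the dyad. The index $1$ refers to $L_1$. Put
\[
A=x_J-x_P,\qquad B=x_Q-x_J,\qquad u=A+B ,
\]
and define $\bar A,\bar B,\bar u$ in the same way with $y$. Then $A$ and $B$ are constant multiples of $\theta_a$ and $\theta_b$, and $A\bar A=\ell_a^2$, $B\bar B=\ell_b^2$ are constants. With
\[
D=u\bar u,\qquad k=\ell_a^2-\ell_b^2,\qquad r_\pm=(\ell_a\pm\ell_b)^2,\qquad \sigma=A\bar u-\bar Au ,
\]
the closure equations give
\begin{equation}\label{eq:dyad}
\begin{aligned}
2A\bar u&=D+k+\sigma, &\qquad 2\bar Au&=D+k-\sigma,\\
2B\bar u&=D-k-\sigma, & 2\bar Bu&=D-k+\sigma,
\end{aligned}
\end{equation}
\begin{equation}\label{eq:sigma}
\sigma^2=(D-r_+)(D-r_-),\qquad r_+r_-=k^2 .
\end{equation}
The \emph{flip} of the dyad is the map $\sigma\mapsto-\sigma$ that leaves $L_1$ fixed. If $z_P,\bar z_P,z_Q,\bar z_Q$ are the coordinates of $P$ and $Q$ on links $i$ and $j$, then
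\begin{equation}\label{eq:u}
u=(\xi_j-\xi_i)+z_Q\theta_j-z_P\theta_i,\qquad
\bar u=(\eta_j-\eta_i)+\bar z_Q\theta_j^{-1}-\bar z_P\theta_i^{-1}.
\end{equation}

Suppose that $L$ is marked and reduced. Then the dyad contains a marked link, and we always name the links so that $a$ is marked. There is also a mark outside the dyad, because the dyad is itself a dyadic subchain. If $b$ is not marked, then some link outside $\{a,b,i\}$ is marked, because $\{a,i\}$ is a dyadic subchain.

We mark $L_1$ with $P$, $Q$ and the marks outside the dyad. Then $L_1$ is reduced: adding the dyad to a proper dyadic subchain containing its marks would contradict the assumption on $L$. If $L$ is generic, so is $L_1$.

\section{Geometry of the configuration curve}

All linkages in this section are generic and dyadic. We say that an object is \emph{defined without} certain parameters if it is defined over the algebraic closure of the field generated by the other parameters.

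Two elementary facts are used throughout. Let a curve and functions $f_0,\dots,f_m$ on it be defined over an algebraically closed field $K\subset\C$. First, the zeros, poles and critical values of a nonconstant $f_0$ are defined over $K$. Second, if the point $s$ is defined over $K$ and $z_1,\dots,z_m$ are algebraically independent over $K$, then
\begin{equation}\label{eq:G}
\ord_s(f_0+z_1f_1+\dots+z_mf_m)=\min_h\ord_sf_h .
\end{equation}

\subsection{Points at infinity}

\begin{Definition}
A point of $C$ is \emph{finite} if all rotations have the same order there. Otherwise it is a \emph{boundary point}.
\end{Definition}

At a finite point, every product of an element of $V$ with an element of $\bar V$ is regular. Boundary points are defined without the marks. So by (\ref{eq:G}), $|MM'|^2$ has a pole wherever the links carrying the marks $M$ and $M'$ have rotations of different orders.

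\begin{Theorem}\label{th:structure}
\begin{enumerate}
\item[(a)] The configuration space is an irreducible curve. For any dyad, $F=F_1(\sigma)$ has degree two over $F_1$. The genus is $0$ for $n=0$, it is $1$ for $n=1$, and it is at least $2$ for $n\ge2$.
\item[(b)] At any point of $C$, the orders of two rotations differ by at most one.
\item[(c)] For links $h,h_1,h_2$ with $h\notin\{h_1,h_2\}$, there is a point at which the order of $\theta_h$ differs from the orders of both $\theta_{h_1}$ and $\theta_{h_2}$. In particular, no two rotations are proportional.
\item[(d)] Let $s_1\in C_1$, and normalize so that the least order at $s_1$ of a rotation of $L_1$ is $0$. Then exactly one case of Table \ref{tab:orders} applies, and each case occurs. Moreover, $u$ has the least order in $V_1$ at $s_1$, or $\bar u$ has the least order in $\bar V_1$ at $s_1$.
\end{enumerate}
\end{Theorem}

\begin{table}[ht]
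\centering
\begin{tabular}{|l|c|c|}
\hline
Point $s_1$ of $C_1$ & Point above $s_1$ & $(\ord\theta_a,\ord\theta_b)$\\
\hline\hline
$D\ne0,\infty$; here $\ord\theta_i=\ord\theta_j$ & any & $(\ord\theta_i,\ord\theta_i)$\\
\hline
simple pole of $D$; a boundary point & $\sigma/D=1$ & $(0,1)$\\
 & $\sigma/D=-1$ & $(1,0)$\\
\hline
simple zero of $\bar u$, $u\neq0$; a finite point & $\sigma=-k$ & $(0,0)$\\
 & $\sigma=k$ & $(-1,-1)$\\
\hline
simple zero of $u$, $\bar u\neq0$; a finite point & $\sigma=k$ & $(0,0)$\\
 & $\sigma=-k$ & $(1,1)$\\
\hline
\end{tabular}
\caption{Orders of the rotations of a dyad.}
\label{tab:orders}
\end{table}

\begin{Proof}
For $n=0$, the curve is a projective line whose coordinate is the ratio of the two rotations, and everything is clear. We proceed by induction.

A boundary point $s_1$ is defined without $P$ and $Q$. By (\ref{eq:u}) and (\ref{eq:G}),
\[
0\le\ord u\le\min(\ord\theta_i,\ord\theta_j),\qquad
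-1\le\ord\bar u\le-\max(\ord\theta_i,\ord\theta_j).
\]
So $u$ or $\bar u$ has the least possible order, according as $\ord\theta_i$ is $0$ or $1$. Furthermore, either $D$ has a simple pole, with $\ord u=0$ and $\ord\bar u=-1$, or $D$ is a unit and $\ord u=\ord\theta_i=\ord\theta_j$. By (c) for $L_1$, poles do occur, so $D$ is not constant.

At finite points $D$ is regular. Write $u/\theta_i=f-z_P$. The function $f$ is defined without $P$. It is not constant, since by (\ref{eq:G}) it has a pole wherever $\theta_j/\theta_i$ has one. So the points with $f=z_P$ exist, are finite, and are simple zeros of $u$. They are defined without $\bar z_P$, so $\bar u$ does not vanish there. The same holds with $u$ and $\bar u$ exchanged. This proves the first column of the table and the last claim of (d).

The numbers $r_\pm$ are algebraically independent over the parameters of $L_1$, including those of $P$ and $Q$. So each fibre $D=r_\pm$ consists of $d=\deg D$ distinct finite points, and the right side of (\ref{eq:sigma}) is not a square. Since $k\ne0$, a configuration of $L_1$ extends in at most two ways. Every component of the configuration space therefore dominates $C_1$, and irreducibility follows. The cover $C\to C_1$ is branched exactly over these two fibres, so the genera satisfy
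\begin{equation}\label{eq:RH}
2g-2=2(2g_1-2)+2d .
\end{equation}
For $n=1$ we have $d=2$. This proves (a).

The remaining columns of the table follow from (\ref{eq:dyad}) and the identities
\[
(D+k+\sigma)(D+k-\sigma)=4\ell_a^2D,\qquad (D-k-\sigma)(D-k+\sigma)=4\ell_b^2D .
\]
If $D$ is a unit, all four factors are units. At a pole of $D$, one factor of each product has a simple pole and the other is a unit. At a zero of $D$, one factor has a simple zero and the other is a unit. This proves (d), and (b) follows.

For (c), call $a,b$ new and the other links old.
\begin{itemize}
\item If all three links are old, use induction.
\item If $h$ is new and $h_1,h_2$ are old, or the reverse, take the boundary point over a zero of $D$.
\item If $h$ and $h_1$ are new, take a point over a pole of $D$ at which $\theta_{h_1}$ and $\theta_{h_2}$ have the same order.
\item If $h_1$ is new and $h,h_2$ are old, choose $h_3\in\{i,j\}$ different from $h$. Take a point of $C_1$ separating $h$ from $h_3$ and $h_2$. By the table, $\theta_{h_1}$ has the order of $\theta_{h_3}$ at some point above it.
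\end{itemize}
Up to exchanging $h_1$ and $h_2$, these are all the cases.
\end{Proof}

In a normalization with $V_1\subset F_1$, equation (\ref{eq:dyad}) shows that $V=V_1\oplus\C A$ and $V\cap F_1=V_1$.

\begin{Example}\label{ex:four}
A four-bar has six boundary points: four over the poles of $D$ and two over its zeros. At each of them two rotations have the higher order, and each of the six pairs of links occurs once. These points correspond to the six edges of the Newton polygon of the closure equation in \cite{MSG}.
\end{Example}

\subsection{The marks determine the configuration}

\begin{Theorem}\label{th:birational}
If the linkage is reduced, the products $xy$ with $x\in W$ and $y\in\bar W$ generate $F$.
\end{Theorem}

\begin{Proof}
Let $K$ be the field generated by all parameters, and let $s\in C$ be transcendental over $K$. Let $s'$ be a point at which the products take the same values as at $s$. The products are not all constant, so $s'$ is transcendental too, and both points are configurations. After a motion, every mark has the same position in $s$ and $s'$. We show by induction on $n$ that this forces $s=s'$.

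\emph{Every marked link has the same position in $s$ and $s'$.} Let $M=(z,\bar z)$ be a mark on link $h$, and let $K'$ be generated by the other parameters. Fix the frame of the plane by two other marks, placing one at the origin and the other on the line $x=1$. The positions of $h$ in $s$ and $s'$ then have coordinates in $K'(s,s')$. If their rotations differed, the equality of the two positions of $M$ would give $z,\bar z\in K'(s,s')$. But this field has transcendence degree at most $2$ over $K'$, whereas $z,\bar z,s$ are independent. So the rotations agree, and hence so do the positions. This settles $n=0$.

For $n\ge1$, take a dyad. Since $a$ is marked, $P$ and $J$ have the same positions in $s$ and $s'$.

\emph{The point $Q$ has the same position in $s$ and $s'$.} This is clear if $b$ is marked. Otherwise, fix a marked link $m\notin\{a,b,i\}$. Let $K_1$ be generated by the parameters of the marked linkage $L_1$, and let $s_1,s_1'\in C_1$ be the images of $s,s'$. The position of $P$ is a nonconstant function on $C_1$ with the same value at $s_1$ and $s_1'$. So $s_1'$ is algebraic over $K_1(s_1)$.

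If the two positions of $Q$ differed, $J$ would lie on their perpendicular bisector. Then $K_1(s_1,x_J,y_J)$ would have transcendence degree at most $2$ over $K_1$. This is impossible, because the field contains the independent elements $s_1,\ell_a^2,\ell_b^2$.

All marks of $L_1$ now agree, so $s_1=s_1'$ by induction. Since $J$ agrees too, $s=s'$.
\end{Proof}

\subsection{Involutions}

A flip is an involution of $C$ with fixed points. The converse is proved by varying $r_+$ and comparing two lifts of this variation to $C$, as in the usual construction of a Kodaira--Spencer class.

\begin{Theorem}\label{th:flip}
For $n\ge2$, every involution of $C$ with a fixed point is the flip of a dyad.
\end{Theorem}

\begin{Proof}
Fix a dyad with flip $\iota$, and let $R_\pm\subset C$ be the $d$ points with $D=r_\pm$. Let $K$ be the algebraic closure of the field generated by the parameters of $L_1$, including those of $P$ and $Q$. Let $\gamma$ be any automorphism of $C$.

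\emph{Step 1: $\gamma$ preserves $R_+$ and $R_-$.} Choose a derivation $\partial$ of $\C$ that vanishes on $K$ and satisfies $\partial r_+=1$ and $\partial r_-=0$. Extend it to $F_1$ by letting it vanish on $K(C_1)$, and then extend it to $F$. It preserves all local rings of $C_1$, and
\[
\partial\sigma=-\frac{\sigma}{2(D-r_+)} .
\]
The local rings of $C$ are localizations of the rings obtained from those of $C_1$ by adjoining $\sigma$, or $\sigma/D$ over a pole of $D$. So $\partial$ preserves them outside $R_+$, and it has simple poles on $R_+$.

The conjugate $\partial'$ of $\partial$ by $\gamma$ has the same properties with $R'=\gamma(R_+)$ in place of $R_+$. Both derivations agree on $\C$. Hence $X=\partial-\partial'$ is a meromorphic vector field on $C$, with at most simple poles, all in $R_+\cup R'$.

Suppose that $R'\ne R_+$. Then $X$ has a pole, so $X\ne0$. Its number of poles minus its number of zeros is $2g-2$, which is at least $2d$ by (\ref{eq:RH}). Therefore $R'$ is disjoint from $R_+$ and $X$ has no zeros. Thus the form $\omega=dD/X(D)$ is holomorphic.

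At a point of $R_+$, the function $D-r_+$ has a double zero and $\partial'$ is regular. So $\partial'(D-r_+)$ vanishes there, while $\partial(D-r_+)=-1$. Hence $X(D)=-1$ on $R_+$. The form $\omega/(D-r_+)$ then has residue $-2$ at each point of $R_+$ and no other poles. This contradicts the residue theorem. The argument for $R_-$ is the same.

\emph{Step 2: $\gamma$ descends to $C_1$ and fixes the position of $j$ relative to $i$.} The involutions $\iota$ and $\gamma\iota\gamma^{-1}$ have a common fixed point. Point stabilizers in the automorphism group of $C$ are cyclic, so these involutions are equal. Thus $\gamma$ induces an automorphism $\gamma_1$ of $C_1$, which preserves both fibres $D=r_\pm$.

Since $g_1\ge1$, only finitely many automorphisms of $C_1$ send one given point to another. So $\gamma_1$ is defined over every algebraically closed field over which $C_1$, one point and its image are defined. In particular it is defined over the algebraic closures of both $K(r_+)$ and $K(r_-)$, and hence over $K$.

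The function $D\circ\gamma_1-D$ is defined over $K$ and vanishes at the transcendental points with $D=r_+$. So it is zero. Therefore $\gamma_1$ permutes the poles of $D$. These are boundary points, so $\gamma_1$ is defined without $P$ and $Q$. It must then fix each coefficient of $D$ as a polynomial in $z_P,\bar z_P,z_Q,\bar z_Q$. By (\ref{eq:u}), it fixes
\[
\theta_j/\theta_i,\qquad (\xi_j-\xi_i)/\theta_i,\qquad (\eta_j-\eta_i)\theta_i .
\]

\emph{Step 3: induction.} Let $\gamma\ne\iota$ be an involution with a fixed point $s$. Then $\gamma_1$ is a nontrivial involution fixing the image $s_1$ of $s$. We claim that it is the flip of a dyad $\delta$ of $L_1$ containing neither $i$ nor $j$.

If $n=2$, then $L_1$ is a four-bar. The relative position of two opposite links determines its configuration, so $i$ and $j$ are adjacent by Step 2. The only nontrivial automorphism fixing $\theta_j/\theta_i$ is the flip of the other two links.

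If $n\ge3$, then $\gamma_1$ is the flip of a dyad $\delta$ by induction. By (\ref{eq:dyad}), a flip changes the ratio of two rotations whenever at least one of them belongs to the flipped dyad. So Step 2 gives the claim.

Hence $\delta$ is also a dyad of $L$. Its flip $\iota_\delta$ on $C$ induces $\gamma_1$ and fixes $\sigma$, so $\gamma$ is $\iota_\delta$ or $\iota\iota_\delta$. The point $s_1$ is a fixed point of $\gamma_1$ and is therefore defined over $K$. So $D(s_1)\ne r_\pm$, and the two points above $s_1$ are distinguished by the sign of $\sigma$ or of $\sigma/D$. The map $\iota\iota_\delta$ exchanges them. Thus $\gamma=\iota_\delta$.
\end{Proof}

\section{Cognates}

\subsection{Problem description}

A \emph{type} consists of a dyadic chain with $n\ge1$, a ground link and a coupler link. We assume that the type is \emph{reduced}, meaning that no proper dyadic subchain contains both of these links. This loses nothing, since links outside such a subchain do not affect the complex curve drawn.

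The ground link is fixed in the position $(1,0,0)$. The coupler link carries a point, whose position $(p,\bar p)$ describes the \emph{coupler curve}. The parameters are the coordinates of the joints and of this point.

For a generic linkage, mark the coupler point and two further generic points of the ground link. Then $W=\langle1,p\rangle$ and $\bar W=\langle1,\bar p\rangle$. By Theorem \ref{th:birational}, $F=\C(p,\bar p)$, so the rotations are rational functions on the coupler curve.

\begin{Theorem}\label{th:generic}
Let $L$ and $L'$ be generic linkages of reduced dyadic types, possibly different, with the same coupler curve. Then there are a bijection $\pi$ between their links and constants $c_h\ne0$ such that $\theta'_h=c_h\theta_{\pi(h)}$ for all $h$.
\end{Theorem}

This is a special case of the following statement, which we prove by induction on $n$ in the next two subsections.

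\begin{Theorem}\label{th:marked}
Let $L$ and $L'$ be generic reduced marked dyadic linkages with $n\ge1$. Suppose that their function fields are identified and that, in suitable normalizations, $W=W'$ and $\bar W=\bar W'$. Then their rotations agree up to order and constant factors.
\end{Theorem}

\subsection{Four-bar case}

Let $n=1$. The genus is one, so $L'$ is also a four-bar. We claim that at every point $s$ the least order in $W$ equals the least order $\mu(s)$ in $V$.

At a finite point, take three marks $M_0,M_1,M_2$. The finite zeros of $x_{M_1}-x_{M_0}$ are defined without $M_2$. So $x_{M_2}-x_{M_0}$ does not vanish at them, by (\ref{eq:G}).

At a boundary point, (\ref{eq:G}) gives the claim if the rotation of some marked link has order $\mu(s)$. Otherwise the marks lie on the two links of higher order, which are opposite because $L$ is reduced. A path joining these links passes through exactly one other link, and the corresponding element of $W$ has order $\mu(s)$. This proves the claim, and the same holds for $\bar W$.

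Consequently $L$ and $L'$ have the same function $\mu$. They also have the same boundary points, namely the poles of the products in $W\bar W$. Consider the space
\[
H=\{f\in F:\ \ord_sf\ge\mu(s)\text{ for all }s\}.
\]
By Example \ref{ex:four}, each rotation of either linkage lies in $H$, and its order exceeds $\mu$ by one at exactly three boundary points. So $H$ is a complete linear system of degree three.

Label each boundary point by the pair of links of $L$ having the higher order there. Among the three pairs belonging to a rotation $\theta'_{h}$, two contain a common link $m$. By the Riemann--Roch theorem, the elements of $H$ whose order exceeds $\mu$ at these two points form a one-dimensional space. So $\theta'_h$ is proportional to $\theta_m$. No two rotations of $L'$ are proportional, so $h\mapsto m$ is a bijection.

\subsection{General case}

Let $n\ge2$. Comparing genera gives $n'\ge2$. By Theorem \ref{th:flip}, the flip of a dyad $(a',b')$ of $L'$ is also the flip of a dyad $(a,b)$ of $L$. Thus $F_1=F_1'$. Normalize both linkages by the same factor so that $V_1\subset F_1$.

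Let $M$ be a mark on $a$, and let $M_0$ be a mark on a link $m$ outside the dyad. If $b$ is not marked, choose $m\ne i$. Then
\begin{equation}\label{eq:M}
x_M-x_{M_0}=\zeta A+(x_P-x_{M_0}),\qquad y_M-y_{M_0}=\bar\zeta\bar A+(y_P-y_{M_0}),
\end{equation}
where $\zeta,\bar\zeta$ are algebraically independent over the parameters other than those of $M$.

Put $U=\langle A,B\rangle$, so that $U\cap F_1=\C u$. By (\ref{eq:u}), $u$ is not proportional to a rotation, so $\theta_m\notin U$. Let $M_2$ be a third mark and $f=x_{M_2}-x_{M_0}$. Since $M_0$ is generic on link $m$, we have $f\notin U$. By (\ref{eq:M}), $f$ and $x_M-x_{M_0}$ are therefore linearly independent. Hence $W\cap V_1$ is a nonzero hyperplane of $W$. The same holds for $\bar W$ and for $L'$.

\medskip
\emph{Step 1: $V_1'$ and $\bar V_1'$ lie in $F_1$.} We have $V_1'\subset\psi F_1$ and $\bar V_1'\subset\psi^{-1}F_1$ for some $\psi\in F^*$. Suppose that $\psi\notin F_1$. Then the two hyperplanes $W\cap V_1$ and $W\cap V_1'$ meet only in zero, and likewise in $\bar W$. So there are bases $w,w'$ of $W$ and $\bar w,\bar w'$ of $\bar W$ with
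\[
w\in V_1,\qquad w'\in V_1',\qquad \bar w\in\bar V_1,\qquad \bar w'\in\bar V_1' .
\]
After scaling, $w'=A+v$ and $\bar w'=\bar A+\bar v$ with $v\in V_1$ and $\bar v\in\bar V_1$.

The product $w'\bar w'$ lies in $F_1$. By (\ref{eq:dyad}), the vanishing of its coefficient of $\sigma$ means that $v/u=\bar v/\bar u$. By the last claim of Theorem \ref{th:structure}(d), this function has no poles. So it is a constant $\lambda$, and
\[
w'=(1+\lambda)A+\lambda B,\qquad \bar w'=(1+\lambda)\bar A+\lambda\bar B .
\]

Since $w'\in U$ and $f\notin U$, the function $w'$ is proportional to $x_M-x_{M_0}-\kappa f$ for some constant $\kappa$. This constant is determined by the condition $x_P-x_{M_0}-\kappa f\in U$, so it is defined without $M$. Thus $w'$ is proportional to $(\zeta+\alpha)A+\beta B$, with $\alpha,\beta$ defined without $M$. The same argument applies to $\bar w'$. If $\lambda\ne0$, we obtain
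\[
\frac{\zeta+\alpha}{\beta}=\frac{1+\lambda}{\lambda}=\frac{\bar\zeta+\bar\alpha}{\bar\beta},
\]
which contradicts the independence of $\zeta$ and $\bar\zeta$.

So $\lambda=0$, and $w'\bar w'$ is constant. Exchanging $L$ and $L'$ shows that $w\bar w$ is constant too. Then all products in $W\bar W$ lie in $\C(w'/w)$. By Theorem \ref{th:birational} the genus is zero, a contradiction.

\medskip
\emph{Step 2: $D'$ is proportional to $D$ or to $1/D$.} Write an element of $W\setminus F_1$ in both $V_1\oplus\C A$ and $V_1'\oplus\C A'$. Comparing the parts that change sign under the flip shows that $\sigma'/\bar u'$ is a constant multiple of $\sigma/\bar u$. Likewise, $\sigma'/u'$ is a constant multiple of $\sigma/u$. Hence $u'/\bar u'$ is proportional to $u/\bar u$, and $\sigma'^2/D'=c\,\sigma^2/D$ for a constant $c\ne0$. By (\ref{eq:sigma}), there is a constant $e$ with
\begin{equation}\label{eq:DD}
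D'+\frac{k'^2}{D'}=c\Bigl(D+\frac{k^2}{D}\Bigr)+e .
\end{equation}
The polynomials $q_\pm(T)=cT^2+(e\pm2k')T+ck^2$ are coprime, and
\[
q_+(D)\,q_-(D)=D^2\bigl(D'-k'^2/D'\bigr)^2
\]
is a square in $F_1$.

If $q_+$ or $q_-$ had two distinct roots, both would be critical values of $D$ on $C_1$. They would then be defined without $\ell_a$ and $\ell_b$. This is impossible, since their product is $k^2$. So each polynomial has a double root, and these roots are $k$ and $-k$. It follows that $e=0$ and $k'=\pm ck$. Equation (\ref{eq:DD}) now factors as
\[
(D'-cD)(DD'-ck^2)=0 .
\]

\emph{Step 3: the case $DD'=ck^2$ is impossible.} In this case every pole $s_1$ of $D$ is a zero of $D'$. By Table \ref{tab:orders} for $L'$, one of the two points above $s_1$ is finite for $L'$. All products in $W\bar W$ are regular there. To get a contradiction, we find a pole of $D$ such that some product has a pole at both points above it.

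If $b$ is marked, any pole of $D$ will do, because $\theta_a$ and $\theta_b$ have different orders at both points. Otherwise $m\ne i$. By Theorem \ref{th:structure}(c), there is a point $s_1\in C_1$ at which the order of $\theta_i$ differs from those of $\theta_j$ and $\theta_m$. It is a pole of both $D$ and $|PM_0|^2$. By (\ref{eq:M}) and (\ref{eq:G}), $|MM_0|^2$ has a pole at both points above it.

\medskip
\emph{Step 4: the two dyads have the same rotations.} We now have $D'=cD$. With Step 2 this gives
\[
u'=\rho u,\qquad \bar u'=\bar\rho\bar u,\qquad \sigma'=\pm c\sigma,\qquad k'=\pm ck ,
\]
where $\rho,\bar\rho$ are constants with $\rho\bar\rho=c$. We show that the two signs agree.

Take a finite point $s_1$ of $L_1$ at which $\bar u$ vanishes. Normalize by an element of $F_1$ so that the rotations of $L_1$ have order zero there. Let $s$ and $s^*$ be the points above $s_1$ with $\sigma=k$ and $\sigma=-k$, respectively. At $s$ the orders of $\theta_a$ and $\theta_m$ differ, so $|MM_0|^2$ has a pole and $s$ is not finite for $L'$. Since $D'(s_1)=0$, the table shows that $s^*$ is finite for $L'$.

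Let $\nu$ be the common order of the rotations of $L'$ at $s^*$. By (\ref{eq:G}), both functions in (\ref{eq:M}) have order zero at $s^*$. They lie in $V'$ and $\bar V'$, so $\nu\le0$ and $-\nu\le0$. Thus $\nu=0$, and $s_1$ falls under the case $\bar u'=0$ of the table for $L'$. Therefore $\sigma'(s^*)=-k'$.

This proves that $(k',\sigma')=\pm c\,(k,\sigma)$. By (\ref{eq:dyad}), the pair $(A',B')$ is $(\rho A,\rho B)$ or $(\rho B,\rho A)$.

\medskip
\emph{Step 5: removal of the dyad.} The marks of $L_1$ are $P$, $Q$ and the marks outside the dyad. Hence $W+U=W_1\oplus\C A$, and so
\[
W_1=(W+U)\cap F_1 .
\]
By Step 4 we have $U'=U$, so $W_1'=W_1$. Likewise $\bar W_1'=\bar W_1$. The induction hypothesis applies to $L_1$ and $L_1'$. This completes the proof of Theorems \ref{th:marked} and \ref{th:generic}.

\subsection{Arbitrary cognates}

A cognate of a generic linkage need not be generic. We call $L'$ a \emph{cognate} of $L$ if it has the same type, with arbitrary parameters, and its configuration space has a one-dimensional irreducible component $C'$ on which the coupler point describes a Zariski dense subset of the coupler curve of $L$. This includes every real linkage of the same type that draws an arc of the curve along such a component.

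\begin{Theorem}\label{th:all}
Let $L$ be a generic linkage of reduced dyadic type, and let $L'$ be any cognate of $L$. Then there are a permutation $\pi$ of the links and constants $c_h\ne0$ such that $\theta'_h=c_h\theta_{\pi(h)}(p',\bar p')$ on $C'$.
\end{Theorem}

\begin{Proof}
Let $q'\in C'$ lie on no other component. One coordinate of the coupler point is not constant on $C'$. Prescribing its value makes $q'$ an isolated solution of a square polynomial system, and such solutions persist under perturbation. So for every sequence of linkages $L_\nu\to L'$, there are configurations $q_\nu$ of $L_\nu$ converging to $q'$.

Let $\Phi$ send a generic linkage of the given type to the equation of its coupler curve. This is a rational map, defined over $\Q$, to a projective space of polynomials of bounded degree. Take the bound to be the degree of $\Phi(L)$, and let $G$ be the closure of the graph of $\Phi$.

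Choose generic $L_\nu\to L'$ such that $\Phi(L_\nu)$ converges. By the first paragraph, the limit vanishes on the coupler curve of $L$. Because of the degree bound, it equals $\Phi(L)$. Hence $(L',\Phi(L))\in G$.

The point $\Phi(L)$ is generic over $\overline\Q$ in the image of $G$. So a proper closed subvariety of $G$ defined over $\overline\Q$ meets the fibre over $\Phi(L)$ in a set of smaller dimension than any component of that fibre. There are only countably many such subvarieties. By Baire's theorem, generic linkages are dense in the fibre. We may therefore choose generic $L_\nu\to L'$ which all have the same coupler curve as $L$.

By Theorem \ref{th:generic}, after passing to a subsequence, the rotations of $L_\nu$ are $c_{h,\nu}\theta_{\pi(h)}$ for a fixed permutation $\pi$. Evaluate them at $q_\nu\to q'$. For all but finitely many $q'$, the functions $\theta_{\pi(h)}$ are regular and nonzero at the coupler point of $q'$. So $c_{h,\nu}$ converges to $\theta'_h(q')/\theta_{\pi(h)}(p',\bar p')$. This limit is nonzero and does not depend on $q'$.
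\end{Proof}

The constants $c_h$ can be absorbed by turning the frames of the links, and $\pi$ fixes the ground link. Once $\theta'_h=\theta_{\pi(h)}$ is substituted, the loop equations of $L'$ and the conditions $p'=p$, $\bar p'=\bar p$ are linear in the parameters of $L'$. This is the construction of \cite{SHW1}. Theorem \ref{th:all} shows that these linear systems, at most $(N-1)!$ in number, yield all cognates.

\subsection{Multiple joints}

The case excluded in Step 3 is an inversion, as in Peaucellier's cell. It does occur when three links share a joint.

Consider the following eight-bar linkage $L$. The ground link $0$ and two cranks $1,2$ share a pivot $O$, placed at the origin. For $h=0,1,2$, link $h$ carries a point $J_h$, which is joined by the bar $h+3$ to a common moving point $Z$. A dyad $(6,7)$ is attached to a point $P$ of link $1$ and a point $Q$ of link $2$. The coupler point lies on link $6$. Apart from the triple joints $O$ and $Z$, all dimensions are real and algebraically independent. Put
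\[
k_h=|OJ_h|^2-|J_hZ|^2 .
\]
Define $L'$ by moving $J_h$ on its link to $(k_0/k_h)J_h$ and multiplying the length of bar $h+3$ by $|k_0/k_h|$, for $h=1,2$. Everything else is unchanged.

\begin{Theorem}\label{th:counter}
The linkages $L$ and $L'$ draw the same curve. The rotation of bar $3$ in $L'$ is not a constant multiple of any rotation of $L$.
\end{Theorem}

\begin{Proof}
Let $(A_h,\bar A_h)$ and $(u,\bar u)$ be the positions of $J_h$ and $Z$, and put $D=u\bar u$. The three bars impose the conditions
\begin{equation}\label{eq:star}
A_h\bar u+\bar A_hu=D+k_h,\qquad h=0,1,2 .
\end{equation}
In $L'$ we have $A_h'=(k_0/k_h)A_h$ and $k_h'=k_0^2/k_h$. Put $u'=k_0/\bar u$ and $\bar u'=k_0/u$. Multiplying (\ref{eq:star}) by $k_0^2/(k_hD)$ gives
\[
A_h'\bar u'+\bar A_h'u'=k_h'+u'\bar u' ,
\]
which is the corresponding condition for $L'$. The construction is its own inverse. It is defined whenever $D\ne0$, and hence on all real configurations. It leaves the links $0,1,2,6,7$ in place, so the coupler curves coincide.

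Starting from links $0$ and $3$, the linkage $L$ is built by attaching the dyads $(1,4)$, $(2,5)$ and $(6,7)$. Each spans a nonconstant distance and has generic lengths. For the last dyad this holds because the flip of $(2,5)$ changes $\theta_2/\theta_1$. As in Theorem \ref{th:structure}(a), the configuration curve is irreducible, and each dyad gives a quadratic extension, starting from $\C(\theta_3)$.

The two transcendence arguments in the proof of Theorem \ref{th:birational} apply to the coupler point and to the dyad $(6,7)$. They show that a generic position of the coupler point determines $P$ and $Q$, and hence $J_1$ and $J_2$. The points $J_0,J_1,J_2$ are not always collinear, because $\theta_3,|OJ_1|^2,|J_1Z|^2$ are independent over the other parameters. So the differences of the equations (\ref{eq:star}) determine $Z$. Thus all rotations of $L$ and $L'$ are rational functions on the common coupler curve.

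The rotation $\theta_3'$ is proportional to $k_0/\bar u-A_0$. Here $A_0$ is a constant, and $\bar u=\bar A_0+\beta/\theta_3$ for a constant $\beta\ne0$. So $\theta_3'$ is a M\"obius function of $\theta_3$ whose pole is at a finite nonzero value. It is therefore proportional to neither $1$ nor $\theta_3$. The other six rotations of $L$ do not lie in $\C(\theta_3)$, since each is changed by the conjugation of the quadratic extension that introduces it.
\end{Proof}

\section{Conclusion}

Table \ref{tab:results} summarizes the status of Dijksman's assumption for generic dimensions. For dyadic linkages with simple joints, finding all cognates is a finite problem of linear algebra, and the restriction to simple joints cannot be removed. The question remains open for chains with simple joints that are not dyadic. The smallest of these are the four eight-bar chains with no two adjacent binary links.

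\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
Chain & Joints & All cognates permute the rotations\\
\hline\hline
at most six links & simple & yes \cite{Rob,SHW2}\\
dyadic, any number of links & simple & yes (Theorem \ref{th:all})\\
dyadic, eight links & two triple joints & not always (Theorem \ref{th:counter})\\
not dyadic & simple & open\\
\hline
\end{tabular}
\caption{Cognates of planar linkages with generic dimensions.}
\label{tab:results}
\end{table}

\begin{thebibliography}{99}
\bibitem{Bry} T. Brysiewicz, Alt's problem, arXiv:2609.22003, 2026.
\bibitem{Dij} E. A. Dijksman, \emph{Motion Geometry of Mechanisms}, Cambridge University Press, 1976.
\bibitem{HSS} G. Heged\"us, J. Schicho and H.-P. Schr\"ocker, The theory of bonds: a new method for the analysis of linkages, \emph{Mech. Mach. Theory} 70 (2013).
\bibitem{MSG} B. Moore, J. Schicho and C. M. Gosselin, Dynamic balancing of planar mechanisms using toric geometry, arXiv:0711.3742, 2007.
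\bibitem{Rob} S. Roberts, On three-bar motion in plane space, \emph{Proc. London Math. Soc.} 7 (1875).
\bibitem{STW} J. Schicho, A. K. Tewari and A. Warren, On the genus of one degree of freedom planar linkages via tropical geometry, arXiv:2408.00449, 2024.
\bibitem{SHW1} S. N. Sherman, J. D. Hauenstein and C. W. Wampler, A general method for constructing planar cognate mechanisms, \emph{J. Mechanisms Robotics} 13 (2021).
\bibitem{SHW2} S. N. Sherman, J. D. Hauenstein and C. W. Wampler, Advances in the theory of planar curve cognates, \emph{J. Mechanisms Robotics} 14 (2022).
\bibitem{Wam} C. W. Wampler, Isotropic coordinates, circularity, and B\'ezout numbers: planar kinematics from a new perspective, \emph{Proc. ASME Design Engineering Technical Conferences}, 1996.
\end{thebibliography}

\end{document}
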